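# Complete N³LO QCD dipole corrections to $h\to b\bar b$ in the SM effective field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the QCD corrections to $h\to b\bar b$ that arise from the bottom chromomagnetic operator of the Standard Model effective field theory (SMEFT). At ${\cal O}(\alpha_s^3y_b^2C_{bG})$ the existing prediction omits diagrams in which the Higgs boson couples to a top-quark loop. We compute them and find terms enhanced by $m_t^2/m_h^2$ and by $\ln(m_h^2/m_b^2)$. The remaining coefficient at this order, previously given numerically as $17.32$, is obtained in closed form and equals $67/4$ in the $\overline{\rm MS}$ scheme. At $\mu=m_h$ the $K$-factor of the dipole contribution rises from $1.62$ to $2.76$, mainly through a two-loop shift of the Yukawa coupling. We also derive the ${\cal O}(\alpha_s)$ correction to the term quadratic in $C_{bG}$, which amounts to $43\%$, and the leading-$n_f$ part of both terms to all orders.

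## 1 Introduction

More than half of all Higgs bosons decay to bottom quarks, and associated $Zh$ production gives clean access to this decay at the LHC. Its interpretation in the SMEFT involves the chromomagnetic operator $Q_{bG}$. Data constrain this operator only weakly [1], so its radiative corrections can be numerically relevant.

The leading contribution of $Q_{bG}$ to the width was derived in [2]. It is part of the complete next-to-leading order (NLO) SMEFT calculations [3,4] and of a recent shower-matched generator [5]. The highest QCD accuracy was reached by Haisch, Scott, Wiesemann, Zanderighi and Zanoli [6]. Their NNLO+PS generator for $pp\to Zh\to\ell^+\ell^-b\bar b$ includes dipole terms of ${\cal O}(\alpha_s^3y_b^2C_{bG})$, which count as N³LO in the decay. Electroweak operators in production were added in [7]. In the SM, top-induced contributions to $h\to b\bar b$ have long been known [8] and have now reached ${\cal O}(\alpha_s^4)$ [9]. Their counterparts with a dipole insertion are absent from [6].

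The purpose of this article is to complete the N³LO dipole correction and to extend it to the quadratic term. To our knowledge the following results are new:

- the top-induced $b\bar b$ and $b\bar bg$ contributions;
- the closed form of the non-singlet coefficient, including a correction to the two-loop constant of [6];
- the NLO quadratic term;
- the all-order leading-$n_f$ series.

Some related quantities are known. The scale dependence of the two-loop terms belongs to the two-loop SMEFT running [10], and the dipole-induced $hgg$ amplitude was given in [11]. Correlators of quark-gluon currents with a different Dirac structure were computed at NLO in [12]. Our results are analytic, and we have not implemented them in a Monte Carlo code.

Section 2 fixes the notation and classifies the diagrams. Section 3 presents the calculation, Section 4 its numerical consequences and Section 5 our conclusions. The amplitudes and integrals are derived in Appendices A–C.

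## 2 Preliminaries

We adopt the normalisation of [6],

$$
{\cal L}\supset\frac{C_{bG}}{\Lambda^2}\frac{g_s^3}{(4\pi)^2}\,y_b\,\bar q_L\sigma_{\mu\nu}T^ab_RH\,G^{a,\mu\nu}+{\rm h.c.},\qquad D_\mu=\partial_\mu-ig_sG_\mu^aT^a, \tag{2.1}
$$

where $y_b=\sqrt2\,\bar m_b/v$. Both $\bar m_b$ and $\alpha_s$ are five-flavour $\overline{\rm MS}$ parameters. We work in $d=4-2\epsilon$ dimensions, set $\mu=m_h$ unless $\mu$ is displayed, and define

$$
c_{bG}=\frac{v^2C_{bG}}{\Lambda^2},\qquad a=\frac{\alpha_s}{4\pi},\qquad \kappa=\frac{2a\,c_{bG}}{v^2}.
$$

All other Wilson coefficients vanish at $\mu=m_h$. Terms linear in $\kappa$ depend only on its real part.

Loops are evaluated in Euclidean space, with $\hat p=\gamma\cdot p$, $P=-iD$ and $Q=q^2\to-m_h^2$. For real $\kappa$,

$$
{\cal L}_E\supset m_b\Big(1+\frac hv\Big)\bar b\,(1+\kappa\Gamma_D)\,b,\qquad \Gamma_D=\hat P^2-P^2 . \tag{2.2}
$$

The vertex of $\Gamma_D$ that emits a gluon of momentum $k$ is $g_sT^a\Sigma^\alpha$, where $\Sigma^\alpha=\frac12[\hat k,\gamma^\alpha]$. Notice that (2.2) contains a dipole vertex with a Higgs boson and one without.

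We write the shift of the width into final states containing bottom quarks as

$$
\frac{\delta\Gamma_{b\bar b}}{\Gamma_0}=\Delta_1\,{\rm Re}\,c_{bG}\Big(1+\frac{\alpha_s}{\pi}K_1\Big)+\Delta_2\,|c_{bG}|^2\Big(1+\frac{\alpha_s}{\pi}K_2\Big), \tag{2.3}
$$

with

$$
\Gamma_0=\frac{3y_b^2m_h}{16\pi},\qquad \Delta_1=\Big(\frac{\alpha_s}{\pi}\Big)^2\frac{m_h^2}{3v^2},\qquad \Delta_2=\Big(\frac{\alpha_s}{\pi}\Big)^3\frac{m_h^4}{144v^4}.
$$

These prefactors follow from the tree amplitudes (A.1). In terms of $\kappa$, the two leading terms are $2aC_F\kappa m_h^2$ and $aC_F|\kappa|^2m_h^4/12$.

Our calculation of $K_{1,2}$ includes all diagrams without virtual electroweak bosons. It neglects corrections to $K_{1,2}$ of ${\cal O}(m_b^2/m_h^2)$ and ${\cal O}(m_h^2/m_t^2)$.

The diagrams are most easily classified as cuts of the Higgs self-energy. A bottom loop has an even number of chirality flips, and each costs a factor $y_b$. At ${\cal O}(y_b^2C_{bG})$ there are therefore exactly two flips, one of which is the dipole. This leaves three possibilities.

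1. Both Higgs bosons couple to the bottom loop. This is the non-singlet class considered in [6].
2. One Higgs boson couples to a top loop. The bottom loop then contains either the Yukawa vertex and the Higgs-less dipole, or the Higgs dipole and a mass insertion. This class starts at ${\cal O}(\alpha_s^3)$. Its first part survives even for massless bottom propagators.
3. Both Higgs bosons couple to top loops. The absorptive part then starts at ${\cal O}(\alpha_s^4)$.

At ${\cal O}(y_b^2|C_{bG}|^2)$ both flips are dipoles, and again the first two classes contribute to $K_2$.

## 3 Calculation in a nutshell

### 3.1 Non-singlet contributions

Every four-parton integral of this class can be reduced to a product of Euler beta functions. Appendix A carries out this reduction and adds the one-loop three-parton terms. All poles and all terms proportional to $\pi^2$ cancel, leaving

$$
K_1^{(3+4)}=\frac{83}{12}C_A-\frac52C_F-\frac53T_Fn_f=\frac{53}{4}, \tag{3.1}
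$$

$$
K_2^{\rm ns}=\frac{1097}{144}C_A-\frac{139}{24}C_F-\frac{49}{36}T_Fn_f=\frac{563}{48}. \tag{3.2}
$$

The final values are for $C_A=3$, $C_F=4/3$, $T_F=1/2$ and $n_f=5$. The numerical result of [6] implies $K_1^{(3+4)}=17.32-49/12\simeq13.24$, within $0.1\%$ of (3.1).

The linear term also receives a two-parton contribution. Let ${\cal F}$ be a correction to the $h\to b\bar b$ amplitude, divided by the tree amplitude. It adds ${\rm Re}\,{\cal F}/(aC_F\kappa m_h^2)$ to $(\alpha_s/\pi)K_1$. The one-loop ${\cal F}$ is scaleless. At two loops Appendix B gives, exactly in $d$,

$$
{\cal F}_{\rm ns}=2\kappa a^2C_F\,Q\,(1-\epsilon)\Big[4C_F\frac{2-3\epsilon}{1-2\epsilon}-C_A(2+\epsilon)\Big]\,{\cal I}, \tag{3.3}
$$

where

$$
{\cal I}=\Big(\frac{\mu^2e^{\gamma_E}}{Q}\Big)^{2\epsilon}\frac{\Gamma^3(1-\epsilon)\Gamma(2\epsilon-1)}{\Gamma(3-3\epsilon)}=-\frac1{4\epsilon}-\frac{13}{8}-\frac12\ln\frac{\mu^2}{Q}+{\cal O}(\epsilon).
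$$

Expanding in $\epsilon$,

$$
{\cal F}_{\rm ns}=-\kappa a^2C_F(4C_F-C_A)\,Q\Big[\frac1\epsilon+6+2\ln\frac{\mu^2}{Q}\Big]. \tag{3.4}
$$

The pole is ultraviolet. It multiplies $(\Box h)\bar bb$, which the Higgs equation of motion converts into Yukawa-type operators. Minimal subtraction gives $K_1^{(2)}=\frac32(4C_F-C_A)=7/2$, and hence

$$
K_1^{\rm ns}=\frac{65}{12}C_A+\frac72C_F-\frac53T_Fn_f=\frac{67}{4}. \tag{3.5}
$$

The colour factor and the logarithm in (3.4) agree with (A.18) of [6], but the constant there is 7 rather than 6. One obtains 7 if the factor $1-\epsilon$ in (3.3) is dropped before the pole is subtracted, in which case (3.5) becomes $52/3\simeq17.33$. This factor is required in the $\overline{\rm MS}$ scheme. Its presence is expected, because the amplitude is fixed by a cut through an on-shell gluon, which has no physical polarisation in $d=2$.

### 3.2 Top-induced contributions

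The top-induced class has $b\bar b$, $b\bar bg$ and $gg$ cuts, all of which are derived in Appendix C.

**The $b\bar b$ cut.** The top triangle emits two gluons, one of which is absorbed at the Higgs-less dipole vertex. The renormalised amplitude is

$$
{\cal F}_t=\kappa a^2C_FT_F\Big\{16m_t^2\Big(5-6\ln\frac{\mu^2}{m_t^2}\Big)+\frac83Q\Big(\ln\frac{m_t^2}{Q}+\frac{20}3\Big)\Big\}. \tag{3.6}
$$

With $r=m_t^2/m_h^2$, this contributes

$$
K_1^{t,2}=2r\,(5+6\ln r)-\frac13\ln r-\frac{20}9 . \tag{3.7}
$$

**The $b\bar bg$ cut.** Let $y=m_{b\bar b}^2/m_h^2$ and $\beta=(1-4m_b^2/m_{b\bar b}^2)^{1/2}$. The top-induced spectrum is

$$
\frac{d\Gamma_t}{dy}=\Gamma_0\Delta_1\,{\rm Re}\,c_{bG}\;F_t(y)\Big[\frac{\beta(1-y)^3}{y}+2y(1-y)\Big], \tag{3.8}
$$

where the top loop enters through

$$
F_t(y)=\frac{\alpha_s}{\pi}\int_{x_1+x_2+x_3=1}\frac{dx_1dx_2\;r\,(1-4x_1x_2)}{r-x_1x_2-x_2x_3\,y}=\frac{\alpha_s}{3\pi}\Big[1+\frac{7+11y}{120\,r}+\dots\Big]. \tag{3.9}
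$$

Define $L_b=\ln(m_h^2/m_b^2)$. At leading power the two terms in the bracket of (3.8) integrate to $L_b-23/6$ and $1/3$. Therefore

$$
K_1^{t,3}=\frac13\Big(L_b-\frac72\Big). \tag{3.10}
$$

The same cut adds $1/3$ to $K_2$.

**The $gg$ cut.** This cut does not belong to $\Gamma_{b\bar b}$, but it enters the total width. In the same normalisation it gives

$$
K_1^{gg}=-\frac13(L_b+1). \tag{3.11}
$$

The mass logarithm cancels between (3.10) and (3.11), as it must in the hadronic width.

### 3.3 Leading-$n_f$ terms to all orders

A chain of quark bubbles is generated by the Borel propagator $(\mu^2e^{5/3})^u/(k^2)^{1+u}$ [13]. The leading-$n_f$ part of the two brackets in (2.3) then takes the form

$$
\sum_{n\ge0}B_i^{(n)}(0)\Big(-\frac{T_Fn_f\alpha_s}{3\pi}\Big)^n .
$$

For the linear term we attach the dipole gluon to one quark line of momentum $p$, using

$$
\int\frac{d^4k}{\pi^2}\frac1{(k^2)^\lambda(p-k)^2}=\frac{(p^2)^{1-\lambda}}{(\lambda-1)(2-\lambda)} .
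$$

This produces the scalar vertex $3aC_F(p^2)^{1-u}/[u(1-u)(2-u)]$. Its counterterm is proportional to $p^2$ and leads to a scaleless integral. Closing the quark loop gives a factor $1/[(1-u)(2-u)(3-u)]$.

For the quadratic term we multiply the three propagators in position space. The result is proportional to $\Gamma(3-u)/[\Gamma(1+u)(x^2)^{5-u}]$, and the spectral density of $(x^2)^{-\Delta}$ carries a factor $1/[\Gamma(\Delta)\Gamma(\Delta-1)]$.

Taking discontinuities and normalising to $B_i(0)=1$, we obtain

$$
B_1=\frac{\sin\pi u}{\pi u}\frac{e^{5u/3}}{(1-u)^2(1-u/2)^2(1-u/3)},\qquad
B_2=\frac{72\,e^{5u/3}}{(3-u)(4-u)\Gamma(1+u)\Gamma(4-u)} . \tag{3.12}
$$

The slopes $B_1'(0)=5$ and $B_2'(0)=49/12$ reproduce the $n_f$ terms of (3.1) and (3.2) without any phase-space integration. The second derivative of $B_1$ gives the $n_f^2$ part of the N⁴LO correction to the first bracket in (2.3),

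$$
\Big(\frac{\alpha_s}{\pi}\Big)^2\frac{T_F^2n_f^2}{9}\Big(\frac{497}{18}-\frac{\pi^2}3\Big).
$$

### 3.4 Complete result and event generation

Adding the contributions above, we arrive at

$$
\boxed{\;K_1=\frac{481}{36}+2r\,(5+6\ln r)+\frac13\ln\frac{m_h^4}{m_t^2m_b^2},\qquad K_2=\frac{193}{16}.\;} \tag{3.13}
$$

For the total hadronic width $K_2$ is unchanged, while $K_1$ is replaced by

$$
K_1^{\rm had}=\frac{469}{36}+2r\,(5+6\ln r)-\frac13\ln r . \tag{3.14}
$$

The linear terms can be added to the generator of [6] by three changes.

1. The two-body coefficient $49/12$ in its (3.10) becomes $7/2+K_1^{t,2}$.
2. The factor $K_{bG}$ in its (3.13) becomes $1+(\alpha_s/\pi)K_1^{\rm had}$.
3. The tree-level dipole weight of a $b\bar bg$ event is multiplied by $1+F_t(y)\big[\beta(1-y)^2/(2y)+y\big]$, with the last two terms restricted to $m_{b\bar b}>2m_b$.

## 4 Phenomenological analysis

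As in [6] we take $m_h=125.09$ GeV, $v=246.22$ GeV, $\alpha_s(m_h)=0.1127$, $\bar m_b(m_h)=2.79$ GeV and $\Gamma_h^{\rm SM}=4.1$ MeV. We set $m_t=172.5$ GeV and use $m_b=4.18$ GeV in $L_b$. The choice of scheme for these two masses is a higher-order effect. These inputs give $\Delta_1=1.107\cdot10^{-4}$ and $\Delta_2=2.14\cdot10^{-8}$.

### 4.1 Inclusive $h\to b\bar b$ decay

| Contribution to $K_1$ | Ref. [6] | This work |
|---|---|---|
| non-singlet, three and four partons | 13.24 | 13.25 |
| non-singlet, two partons | 4.08 | 3.50 |
| top-induced, two partons | – | 31.25 |
| top-induced, three partons | – | 1.10 |
| total | 17.32 | 49.10 |

The $K$-factor of the linear term is thus $2.76$, and that of the quadratic term is $1.43$. Over the allowed range $|{\rm Re}\,c_{bG}|\le438$ [1], the linear term changes $\Gamma_{b\bar b}$ by up to $\pm10.8\%$ of its SM value. The corresponding figure in [6] is $\pm6.3\%$. For real $c_{bG}$ the quadratic term adds up to $0.5\%$.

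The term proportional to $r$ contributes $33.7$ to $K_1$ and deserves comment. Like the two-loop term already kept in [6], it has the kinematics of a shifted Yukawa coupling. It can therefore be absorbed into the coefficient $c_{bH}$ of the Yukawa-type operator, whose running compensates its scale dependence. It matters whenever $c_{bH}$ is fixed, as in a single-operator fit or in the matching to a specific model.

Two-loop Goldstone exchange can produce further shifts of this type, proportional to $y_t^2$. These are electroweak corrections and are not included here. Dimension-eight operators, which enter at the same order in $1/\Lambda$ as the quadratic term, are also not included.

### 4.2 $pp\to Zh\to\ell^+\ell^-b\bar b$ production

At linear order and for massless bottom quarks, $Q_{bG}$ does not affect $Zh$ production [6]. The inclusive rate then scales with the branching ratio. For the benchmark $c_{bG}=400$, equations (3.13) and (3.14) give a linear shift of $4.3\%$, compared with $2.4\%$ for the $K$-factor of [6].

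The top-induced terms also change the shape of the $m_{b\bar b}$ spectrum. At parton level and for $m_t\to\infty$, (3.8) increases the tree-level dipole contribution by about $3\%$ at $m_{b\bar b}=50$ GeV and by about $20\%$ at $20$ GeV. The effect after showering and jet clustering would require a simulation.

## 5 Conclusions

We have obtained the complete ${\cal O}(\alpha_s^3y_b^2C_{bG})$ correction to the $h\to b\bar b$ and hadronic Higgs widths in closed form, up to power corrections in $m_b^2/m_h^2$ and $m_h^2/m_t^2$. At $\mu=m_h$ the previously missing top-induced terms are larger than the known N³LO correction. We have also revised the two-loop non-singlet constant, computed the quadratic dipole term at NLO and derived the leading-$n_f$ series of both terms. The new linear contributions can be included in existing NNLO+PS predictions by reweighting. The mixed QCD-electroweak corrections proportional to $y_t^2$ are the natural next step.

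## A Squared matrix elements

We set $m_h=1$ and $\bar x=1-x$, and use $\langle ij\rangle[ji]=s_{ij}$. Partons 1 and 2 are the $b$ and $\bar b$, both with positive helicity. The conjugate configurations contribute equally. We denote Yukawa amplitudes by $S$ and dipole amplitudes by $D$, so that the full amplitude is $S+\kappa D$.

### A.1 Tree amplitudes

For three partons,

$$
S(3^+)=\frac1{\langle13\rangle\langle32\rangle},\qquad S(3^-)=\frac{[12]^2}{[13][32]},\qquad D(3^+)=[31][23],\qquad D(3^-)=0 . \tag{A.1}
$$

Hence $D^*S=1$ and $|D|^2=s_{13}s_{23}$.

The four-parton dipole amplitudes have only two-particle poles, and their mass dimension forbids contact terms. They are therefore fixed by their collinear residues. The colour-ordered amplitudes are

$$
S(3^+4^+)=\frac1{\langle13\rangle\langle34\rangle\langle42\rangle},\qquad D(3^+4^+)=N\,S(3^+4^+),\qquad D(3^+4^-)=\frac{[31][23]^2}{[34][42]},
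$$

$$
N=s_{24}(s_{14}+s_{34})+s_{13}(s_{23}+s_{34})+s_{13}s_{24}+\langle13\rangle[32]\langle24\rangle[41],
$$

$$
S(3^+4^-)=\frac1{s_{34}}\Big\{\frac{\langle4|1+3|2]}{\langle13\rangle}\Big(\frac{[32]}{[42]}-\frac{[13]\langle41\rangle}{s_{134}}\Big)+\frac{[32]^2\langle4|2+3|1]}{[42]\,s_{234}}\Big\}.
$$

The last expression is the sum of three Feynman graphs, with each gluon serving as the reference momentum of the other. The $(3^-4^+)$ amplitudes follow from $1\leftrightarrow2$, $3\leftrightarrow4$ with a change of sign, and $D(3^-4^-)=0$.

A tilde denotes the sum over both gluon orderings. One has $\tilde D(3^+4^+)=\tilde D_3+(3\leftrightarrow4)$, with

$$
\tilde D_3=\frac{\langle12\rangle[31][23]}{\langle14\rangle\langle42\rangle}+\frac{[34][23]}{\langle14\rangle}+\frac{[31][43]}{\langle42\rangle}.
$$

For a second quark pair $(3^+,4^-)$,

$$
D_q=\frac{[13][32]}{[34]},\qquad S_q=\frac1{s_{34}}\Big\{\frac{[13]\langle4|1+3|2]}{s_{134}}-\frac{\langle4|2+3|1][32]}{s_{234}}\Big\}.
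$$

Including symmetry factors, the sum over colours and helicities is

$$
X=\frac{C_A}2\,(L_{++}+2L_{+-})+\Big(C_F-\frac{C_A}2\Big)\Big(\frac{A_{++}}2+A_{+-}+I\Big)+T_Fn_f\,E . \tag{A.2}
$$

For the linear term the building blocks are

$$
L={\rm Re}\,D^*S,\qquad A={\rm Re}\,\tilde D^*\tilde S,\qquad E=2\,{\rm Re}\,D_q^*S_q,\qquad I=-2\,{\rm Re}\,D_q^*\,S_q|_{1\leftrightarrow3}.
$$

For the quadratic term $S$ is replaced by $D$.

To write these in terms of invariants, we introduce

$$
2\tau=s_{13}s_{24}+s_{14}s_{23}-s_{12}s_{34},\qquad \sigma=s_{13}s_{24}-\tau,\qquad \omega=\frac{s_{14}s_{23}-\tau}{s_{34}} .
$$

The expressions below hold up to relabellings that leave the phase space invariant. For the **linear term**,

$$
\begin{aligned}
L_{++}&=\frac{2s_{14}}{s_{13}s_{34}}+\frac3{s_{13}}+\frac{\tau}{s_{13}s_{34}s_{24}},\qquad\qquad
\frac{A_{++}}2=\frac{s_{12}}{s_{14}s_{24}}+\frac{2\sigma}{s_{13}s_{14}s_{24}},\\[1mm]
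L_{+-}&=\frac{s_{23}(\omega+s_{23})}{s_{34}s_{24}}+\frac{s_{23}^2(s_{12}+s_{13}-\omega)}{s_{34}s_{24}s_{234}}\\
&\quad-\frac{\omega\,[s_{13}s_{24}-s_{34}(s_{12}+s_{23})]+s_{14}s_{23}(s_{12}+s_{23})}{s_{24}s_{34}s_{134}},\\[1mm]
\frac{A_{+-}}2&=L_{+-}+\frac{s_{13}(\omega+s_{23})}{s_{34}s_{134}}-\frac{s_{23}[(s_{14}-s_{34})\omega+s_{14}(s_{23}-s_{12})]}{s_{14}s_{24}s_{34}}\\
&\quad-\frac{s_{23}[(s_{12}+s_{13})\tau+s_{14}s_{23}(s_{12}-\omega)]}{s_{14}s_{24}s_{34}s_{234}},\\[1mm]
I&=\frac{2s_{13}(\omega+s_{23})}{s_{14}s_{134}}+\frac{2[(s_{13}+s_{23})\omega-s_{12}s_{23}]}{s_{14}s_{124}},\qquad\quad
E=\frac{4s_{13}(\omega+s_{23})}{s_{34}s_{134}} .
\end{aligned}
$$

For the **quadratic term**, with $s'=s_{14}+s_{34}$,

$$
\begin{aligned}
L_{++}&=\frac{2s_{24}s'^2+4s'\tau}{s_{13}s_{34}}+\frac{2s'(s_{23}+s_{34}+2s_{24})+s_{13}s_{24}+s_{14}s_{23}+2\tau}{s_{34}},\\[1mm]
L_{+-}&=\frac{s_{13}s_{23}^2}{s_{34}s_{24}},\qquad A_{+-}=\frac{s_{12}s_{13}s_{23}}{s_{14}s_{24}},\qquad I=\frac{2s_{13}\omega}{s_{14}},\qquad E=\frac{2s_{13}s_{23}}{s_{34}},\\[1mm]
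\frac{A_{++}}2&=A_{+-}+\frac{2s_{34}(s_{23}+2\omega)}{s_{14}}+\frac{4s_{23}\sigma-2s_{34}\tau}{s_{14}s_{24}}-\frac{2s_{34}\tau}{s_{13}s_{14}}+s_{12}+2s_{34}.
\end{aligned}
$$

### A.2 Phase-space integration

We use the sequential parametrisation of the four-parton phase space (cf. [14]),

$$
\begin{gathered}
s_{13}=tz,\qquad s_{14}=t\bar z\chi,\qquad s_{34}=t\bar z\bar\chi,\qquad s_{24}=\bar t\bar z\xi,\\
s_{12}=\bar t\,(\chi\bar\xi+z\bar\chi\xi+2\varrho\cos\phi),\qquad s_{23}=\bar t\,(\bar\chi\bar\xi+z\chi\xi-2\varrho\cos\phi),
\end{gathered}\tag{A.3}
$$

where $\varrho^2=z\chi\bar\chi\xi\bar\xi$. Angle brackets denote normalised averages with the weight

$$
(t\bar t)^{1-2\epsilon}\,z^{-\epsilon}\bar z^{1-2\epsilon}\,(\chi\bar\chi\xi\bar\xi)^{-\epsilon}\sin^{-2\epsilon}\phi .
$$

In particular $\langle\cos^2\phi\rangle=1/(2-2\epsilon)$.

In every term of Section A.1, all denominators but at most one involve only three of the partons. After a relabelling, each denominator is therefore a monomial in (A.3), and only beta functions occur.

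We express all corrections in units of $(\alpha_s/2\pi)\,e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$ times the integrated three-parton term. The ratio of phase-space volumes then supplies the factor

$$
\rho=\frac{\Gamma^2(1-\epsilon)\,\Gamma(2-2\epsilon)}{\Gamma(4-4\epsilon)} .
$$

The real correction is $\rho\langle X\rangle$ for the linear term and $\Omega_2\langle X\rangle$ for the quadratic term. It is convenient to define

$$
\begin{aligned}
\Omega_1&=\rho\,(2-3\epsilon)\langle1/t\rangle=1+\tfrac92\epsilon+(19-5\zeta_2)\epsilon^2+\dots,\\
\Omega_2&=\rho\,\frac{3(4-3\epsilon)}{1-\epsilon}=2\Big[1+\tfrac{67}{12}\epsilon+\big(\tfrac{889}{36}-5\zeta_2\big)\epsilon^2+\dots\Big].
\end{aligned}
$$

The integrals through ${\cal O}(\epsilon^0)$ are as follows.

| | Linear: reduced integrand | Linear: $\rho\langle\cdot\rangle/\Omega_1$ | Quadratic: $\langle\cdot\rangle$ |
|---|---|---|---|
| $L_{++}$ | $\frac{2\chi}{tz\bar\chi}+\frac3{tz}+\frac{\chi}{t\bar z\bar\chi}$ | $\frac2{\epsilon^2}-\frac6\epsilon-1$ | $\frac1{\epsilon^2}-\frac9{2\epsilon}+\frac{31}6$ |
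| $L_{+-}$ | $\frac{z^2}{t\bar z^2\chi\bar\chi}-\frac{2\bar tz\chi\bar\xi}{t\bar z\bar\chi}$ | $\frac1{\epsilon^2}+\frac1{3\epsilon}+\frac{10}9$ | $\frac1{2\epsilon^2}-\frac7{12\epsilon}+\frac16$ |
| $A_{++}/2$ | $\frac{\chi}{tz\bar\chi}+\frac{2\bar\chi}{t\bar z\chi}$ | $\frac1{\epsilon^2}-\frac3\epsilon-2$ | $\frac1{2\epsilon^2}-\frac7{4\epsilon}+\frac56$ |
| $A_{+-}$ | $\frac{2z^2}{t\bar z^2\chi}+\frac{2\bar tz}{t\bar z}$ | $\frac1{\epsilon^2}+\frac76$ | $\frac1{2\epsilon^2}-\frac1{4\epsilon}+\frac23$ |
| $I$ | $\frac{4\bar tz\bar\xi}{t\bar z}$ | $\frac23$ | $\frac16$ |
| $E$ | $\frac{4\bar tz\bar\xi}{t\bar z\bar\chi}$ | $-\frac2{3\epsilon}-\frac59$ | $-\frac1{3\epsilon}+\frac13$ |

We have integrated four-dimensional matrix elements over a $d$-dimensional phase space. Because the three-parton terms are non-singular, the result differs from conventional dimensional regularisation only by the ${\cal O}(\epsilon)$ parts of the splitting kernels multiplying the collinear poles [15].

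Each quark leg gives $C_F\int_0^1dz\,\bar z=C_F/2$. For the gluon, the four-dimensional spin-correlation term is proportional to $z\bar z\,(1+\eta\cos2\phi)$, and $\langle\cos2\phi\rangle=\epsilon/(1-\epsilon)$. By (A.1), $\eta=s_{12}$ in the linear term and $\eta=0$ in the quadratic term. In addition, the $d$-dimensional $g\to q\bar q$ kernel contains $2z\bar z/(1-\epsilon)$ in place of $2z\bar z$. The total conversion term is

$$
C_F+\frac{\langle\eta\rangle}6C_A+\frac{1-\langle\eta\rangle}3T_Fn_f, \tag{A.4}
$$

with $\langle\eta\rangle=1/3$ in the linear case and $\langle\eta\rangle=0$ in the quadratic case.

### A.3 Virtual corrections and sum

For the linear term we use (A.4) of [6]. Let $L_{ij}=\ln s_{ij}$, $\gamma_g=\frac{11}6C_A-\frac23T_Fn_f$ and

$$
R(x,y)={\rm Li}_2(\bar x)+{\rm Li}_2(\bar y)+\ln x\ln y-\zeta_2 .
$$

At $\mu=m_h$ that result reads

$$
\begin{aligned}
V_1=&-\frac{2C_F+C_A}{\epsilon^2}-\frac{(C_A-2C_F)L_{12}-C_A(L_{13}+L_{23})+\gamma_g+3C_F}{\epsilon}\\
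&+\frac{C_A-2C_F}2\big[R(s_{12},s_{13})+R(s_{12},s_{23})+L_{12}^2-2L_{12}\big]\\
&-\frac{C_A}2\big[R(s_{13},s_{23})+L_{13}^2+L_{23}^2\big]-C_F(1-L_{13}-L_{23})\\
&+3(2C_F+C_A)\zeta_2+\frac{C_A-C_F}2(s_{13}+s_{23})+2C_A-8C_F .
\end{aligned}
$$

With the weight $(s_{12}s_{13}s_{23})^{-\epsilon}$, the required averages are

$$
\langle L_{ij}\rangle=-\tfrac32+\big(2\zeta_2-\tfrac{15}4\big)\epsilon,\qquad\langle L_{ij}^2\rangle=\tfrac72,\qquad\langle R\rangle=2 .
$$

For the quadratic term, the one-loop amplitude (B.1) and the $\overline{\rm MS}$ counterterm give

$$
V_2={\rm Re}\,f-\frac{\gamma_g+2C_A-5C_F}{\epsilon}.
$$

The weight now contains an extra factor $s_{13}s_{23}$, so that

$$
\langle s_{12}^{-\epsilon}\rangle=1+\tfrac{25}{12}\epsilon+\big(\tfrac{515}{72}-2\zeta_2\big)\epsilon^2,\qquad
\langle s_{13}^{-\epsilon}\rangle=\frac{1-2\epsilon}{1-\epsilon}\,\langle s_{12}^{-\epsilon}\rangle .
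$$

In both cases the poles cancel against the real corrections for each colour factor, as do the terms $\pm5(2C_F+C_A)\zeta_2$. The rational finite parts are listed below.

| | Linear | Quadratic |
|---|---|---|
| real | $\frac{130}9C_A+\frac{73}3C_F-\frac{32}9T_Fn_f$ | $\frac{145}{18}C_A+\frac{547}{18}C_F-\frac{55}{18}T_Fn_f$ |
| conversion (A.4) | $\frac1{18}C_A+C_F+\frac29T_Fn_f$ | $C_F+\frac13T_Fn_f$ |
| virtual | $-\frac23C_A-\frac{91}3C_F$ | $\frac{517}{72}C_A-\frac{1547}{36}C_F$ |

Half of each column sum gives (3.1) and (3.2), respectively.

## B Non-singlet loop amplitudes

### B.1 One loop

Only graphs that depend on a single invariant $s_{ij}$ are non-zero. We strip off the factor $a\,(-s_{ij})^{-\epsilon}e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$ and write $G=1/[\epsilon(1-2\epsilon)]$. Feynman parameters run over the unit simplex, and all results hold up to ${\cal O}(\epsilon)$.

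Gluon exchange between the two quarks has the integrand $-2(1-x-y)(xy)^{-1-\epsilon}$. It gives $-(2C_F-C_A)\,G/\epsilon$.

In a quark-gluon channel we choose the gluon polarisation orthogonal to the quark momentum. Three graphs remain.

- The reducible graph gives $-C_F(\frac32-\epsilon)G$.
- The crossed graph has the integrand $(yz)^{-\epsilon}\big\{[\,y(1-6\epsilon)-\bar y(2-\epsilon)]/\epsilon+\bar y\big\}$. It gives $-(C_F-\frac{C_A}2)(\frac G2+1)$.
- The three-gluon graph has the integrand $(yz)^{-\epsilon}\big\{[9-7\epsilon-(3-\epsilon)z]/\epsilon-1-(2-z)\bar z\bar y/(yz)\big\}$. It gives $-\frac{C_A}2(\frac2{\epsilon^2}+\frac G2+1)$.

The one-loop amplitude divided by $D(3^+)$ is therefore proportional to

$$
f=-\frac{(2C_F-C_A)(-s_{12})^{-\epsilon}}{\epsilon^2(1-2\epsilon)}-\sum_{j=1,2}\Big[\frac{C_A}{\epsilon^2}+\frac{2C_F}{\epsilon(1-2\epsilon)}\Big](-s_{j3})^{-\epsilon}. \tag{B.1}
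$$

### B.2 Two loops

Let the external quarks have momenta $p$ and $\bar p$. The gluon, quark and antiquark leaving the dipole vertex have momenta $k$, $l$ and $j$.

There are three topologies that are not scaleless. In each of them, cancelling one of the three propagators at the dipole vertex leaves a scaleless integral, so we may set $k^2=l^2=j^2=0$ in the numerator. Each graph is also a pure power of $Q$ and is fixed by its three-particle cut. It therefore equals the sunrise integral ${\cal I}$ times a phase-space average $X_i$:

$$
{\cal F}_{\rm ns}=\kappa a^2C_F\,Q\,{\cal I}\,\Big[(2C_F-C_A)X_1+2C_FX_2+\frac{C_A}2X_3\Big]. \tag{B.2}
$$

We set $Q=1$ and define the projection ${\cal P}[Y]={\rm tr}(\hat{\bar p}\hat pY)/{\rm tr}(\hat{\bar p}\hat p)$. The crossed, ladder and three-gluon graphs are

$$
\begin{aligned}
X_1&=-\Big\langle\frac{{\cal P}[\gamma_\alpha(\hat p-\hat k)\gamma_\beta\,\hat l\,\Sigma^\alpha\hat j\gamma_\beta]}{(p-k)^2(\bar p-j)^2}\Big\rangle,\qquad
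X_2=-\Big\langle\frac{{\cal P}[\gamma_\beta(\hat l+\hat k)\gamma_\alpha\,\hat l\,\Sigma^\alpha\hat j\gamma_\beta]}{(l+k)^2(\bar p-j)^2}\Big\rangle,\\[1mm]
X_3&=-\Big\langle\frac{{\cal P}[\gamma_\alpha\,\hat l\,\Sigma^\gamma\hat j\gamma_\beta]\;V_{\alpha\gamma\beta}(p-l,-k,\bar p-j)}{(p-l)^2(\bar p-j)^2}\Big\rangle,
\end{aligned}
$$

where $V_{\alpha\beta\gamma}(k_1,k_2,k_3)=\delta_{\alpha\beta}(k_1-k_2)_\gamma+{\rm cyclic}$.

Write each vector as $v=v_+p+v_-\bar p+v_\perp$. Then ${\cal P}[\hat v\hat w]=v_-w_++v_\perp\!\cdot w_\perp$, and longer strings follow from Wick's theorem. For $X_1$ we parametrise

$$
k_+=z,\qquad k_-=\bar z\xi,\qquad j_+=\bar z\chi,\qquad j_-=\bar\chi\bar\xi+z\chi\xi-2\varrho\cos\phi,
$$

with the same weights as in (A.3). For $X_3$ we interchange $k$ and $l$. In both cases the denominator is $\bar z^2\chi\xi$.

The Dirac contractions use $\gamma_\beta Y\gamma_\beta=-2\epsilon Y+4Y_0-4Y_4$, where $Y_n$ is the antisymmetric rank-$n$ part of an even string of at most four matrices. After the azimuthal average,

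$$
\begin{aligned}
X_1&=-\Big\langle\frac{2[1+(1-2\epsilon)z]\,\bar\xi(\bar\chi-\chi)}{\bar z\chi}\Big\rangle+\epsilon(1-2\epsilon)\\
&=\frac{2-3\epsilon}{\epsilon(1-2\epsilon)}+\frac{1-\epsilon}\epsilon+\epsilon(1-2\epsilon),\\[2mm]
X_2&=(3-2\epsilon)\Big\langle\frac1\xi-\epsilon\Big\rangle=-\frac{(3-2\epsilon)(1-\epsilon)^2}{\epsilon},\\[2mm]
X_3&=-4\Big\langle\frac{\bar\chi\bar\xi}{\bar z}\Big(\frac{\bar\chi}\chi+\frac{z\bar\xi}\xi-\frac z{1-\epsilon}\Big)+(1-2\epsilon)\frac{\bar\chi\bar\xi}\chi\Big\rangle
-2\Big\langle\frac{\bar\chi+\bar\xi}{\bar z}-\frac{z\bar\chi\bar\xi(\chi+\xi)}{\bar z\chi\xi}\Big\rangle+2\epsilon\\
&=\frac{2(1-\epsilon)}\epsilon\Big[\frac{3-2\epsilon}{1-2\epsilon}+1-2\epsilon\Big]-\frac{2(1-2\epsilon^2)}{\epsilon(1-2\epsilon)}+2\epsilon .
\end{aligned}
$$

The polynomial terms $\epsilon(1-2\epsilon)$ in $X_1$ and $2\epsilon$ in $X_3$ are the averages of the $-2\epsilon Y$ parts.

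Inserting these results into (B.2) gives (3.3). The $1/\epsilon$ poles of the $X_i$ cancel for each colour factor, and each $X_i$ vanishes at $d=2$.

## C Top-induced amplitudes

Let the two gluons have momenta $k_{1,2}$ and virtualities $P_i=k_i^2$. The top loop couples to $h/v$ through $-m_t^2\,{\rm tr}(\hat P^2+m_t^2)^{-1}$. Its two-gluon vertex is

$$
F\,(k_1\!\cdot k_2\,\delta^{\mu\nu}-k_2^\mu k_1^\nu)+F_\delta\,\delta^{\mu\nu},
$$

up to terms proportional to $k_1^\mu$ or $k_2^\nu$, which drop out by gauge invariance. The form factors are

$$
\begin{gathered}
\begin{pmatrix}F\\F_\delta\end{pmatrix}=8aT_Fm_t^2\,\Gamma(1+\epsilon)\int\frac{dx\,dy}{\Delta^{1+\epsilon}}\begin{pmatrix}1-4xy\\-x(1-2x)P_1-y(1-2y)P_2\end{pmatrix},\\[1mm]
\Delta=m_t^2+xyQ+(1-x-y)(xP_1+yP_2).
\end{gathered}\tag{C.1}
$$

Setting $P_1=0$ in $F$ gives (3.9).

### C.1 The $b\bar b$ cut

Attach both gluons to the bottom line, one of them through the dipole, and let $C=(k_2-\bar p)^2$. The projection ${\cal P}$ gives

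$$
{\cal F}_t=2\kappa aC_F\int\frac{d^dk}{\pi^{d/2}}\,\frac{F\,n+F_\delta\,n_\delta}{P_1P_2C}, \tag{C.2}
$$

with

$$
n=-\epsilon(Q-P_1-P_2)C-P_1P_2-C(C+P_2),\qquad n_\delta=(d-2)C+P_2 .
$$

We evaluate (C.2) by the large-mass expansion and write $L_t=\ln(\mu^2/m_t^2)$.

**Soft region.** Here $F$ is constant and $F_\delta=0$. Only a bubble integral survives, and

$$
{\cal F}_t^{\rm soft}=\frac83\kappa a^2C_FT_F\,Q\Big[\frac1\epsilon+L_t+\ln\frac{\mu^2}Q\Big].
$$

**Hard region.** Set $k_{1,2}=q/2\pm k$, $w=x+y$ and $f_\pm=x(1-2x)\pm y(1-2y)$. Consider the integrand of (C.2) without the common factor $8aT_Fm_t^2\Gamma(1+\epsilon)\Delta^{-1-\epsilon}$. We expand it to second order in the external momenta, dropping terms that vanish upon averaging over the direction of $k$ and over $x-y$. The result is $-1/k^2$ times

$$
\begin{aligned}
&(3-2\epsilon)\bar w(1+2w)+\frac{k\cdot q}{k^2}\big[(3-2\epsilon)f_--\bar w(1+2w)\big]\\
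&+\frac Q{k^2}\Big[(1-4xy)(1-2\epsilon)\Big(\frac1d-\frac34\Big)+f_+\Big((2-2\epsilon)\Big(\frac1d-\frac12\Big)+\frac{3-2\epsilon}4\Big)\Big].
\end{aligned}
$$

We also expand $\Delta$ around $m_t^2+w\bar wk^2$, after which the $k$ integrals are one-loop tadpoles. At order $Q^0$ they give

$$
{\cal F}_t^{(0)}=-16\kappa a^2C_FT_F\,m_t^2\Big(\frac{\mu^2e^{\gamma_E}}{m_t^2}\Big)^{2\epsilon}\frac{(3-2\epsilon)\,\Gamma^2(1+\epsilon)}{\epsilon(1-\epsilon)(1+2\epsilon)} . \tag{C.3}
$$

At order $Q$ they give $-16\kappa a^2C_FT_F\,Q\,(\mu^2/m_t^2)^{2\epsilon}$ times

$$
\begin{aligned}
\int_0^1dw\,\Big\{&-\frac{w\,(w\bar w)^\epsilon}{\epsilon(1-\epsilon)}\Big[\Big(1-\frac{2w^2}3\Big)\Big(\frac{9\epsilon}8-\frac12\Big)+\Big(w-\frac{4w^2}3\Big)\frac{1+\epsilon}4\Big]\\
&-\frac{w^2(1-2w)}4-\frac{(1+2w)(3w-w^2)}4+\frac{w\bar w(1+2w)}8\Big\}=\frac1{6\epsilon}-\frac{10}9 .
\end{aligned}
$$

The alternative routing $k_2=k$ leads to the same value. The pole of this term cancels that of the soft region. The pole of (C.3) is removed by the counterterm of the Yukawa-type operator. The sum of all three pieces is (3.6).

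One further graph depends on $m_t$, namely the Higgs dipole vertex with a top bubble in its gluon line. It shifts the Yukawa coupling by the relative amount

$$
\delta=-8\kappa a^2C_FT_F\,m_t^2\Big(\frac{\mu^2e^{\gamma_E}}{m_t^2}\Big)^{2\epsilon}\frac{(3-2\epsilon)\,\Gamma^2(1+\epsilon)}{\epsilon(1-\epsilon)(1-4\epsilon^2)} .
$$

The same graph without the Higgs boson shifts the bottom mass by the same relative amount. Hence $\delta$ drops out when $y_b$ is expressed through the five-flavour mass. It also provides a check, since the low-energy theorem [16] requires ${\cal F}_t^{(0)}=m_t\,\partial\delta/\partial m_t=(2-4\epsilon)\,\delta$, in agreement with (C.3).

### C.2 The $b\bar bg$ and $gg$ cuts

Let ${\cal G}=(i\hat P+m_b)^{-1}$. At first order in $\kappa$, the bottom loop couples to $h/v$ through

$$
-\kappa m_b\,{\rm tr}[\Gamma_D{\cal G}]+\kappa m_b^2\,{\rm tr}[{\cal G}\Gamma_D{\cal G}] .
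$$

We extract the coefficient of $-k_2^\mu k_1^\nu$ as in (C.1). In the second term the propagator mass can be neglected, which gives

$$
F_b=-4aT_F\kappa m_b^2\Big\{B(P_1)+B(P_2)+2B(Q)-2\int dx\,dy\,\frac{2xyQ+xP_1+yP_2}{\Delta|_{m_t=0}}\Big\}.
$$

Here $B(P)=-\int_0^1dx\,\ln[(m_b^2+x\bar xP)/\mu^2]$ is the renormalised bubble. For $P_1=0$ and $P_2=P$ the parameter integral equals

$$
1+\frac P{Q-P}-\frac{P^2\ln(Q/P)}{(Q-P)^2}.
$$

At $P=0$ one recovers the light-quark limit of the known amplitude [11]. Inserting it into $\Gamma(h\to gg)=m_h^3|F+F_b|^2/(8\pi v^2)$ gives (3.11).

The three-parton cut is the discontinuity in $P$ at $P=-y\,m_h^2$, with $Q$ held fixed:

$$
\begin{aligned}
\frac{d\Gamma_t}{dy}&=\frac{m_h^3}{8\pi v^2}\,4F_t\,\frac{(1-y)^3}y\Big(-\frac{{\rm Im}_PF_b}\pi\Big),\\
-\frac{{\rm Im}_PF_b}\pi&=4aT_F\kappa m_b^2\Big[\beta+\frac{2y^2}{(1-y)^2}\Big].
\end{aligned}
$$

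The factor 4 accounts for the interference and for the choice of the off-shell gluon. This is (3.8).

Three tree-level interferences make up this spectrum. Relative to the constant dipole term $D^*S$, they are as follows.

- The top-induced gluon splits through the dipole. This gives $F_t(1+y)/2$.
- It splits through the QCD vertex and interferes with the Yukawa amplitude in which the real gluon is emitted by the dipole. This gives $-F_t(s_{13}+s_{23})/2=-F_t(1-y)/2$.
- It splits through the QCD vertex and interferes with $D$ after a mass flip. This gives $F_t(1-y)^2/(2y)$.

All three depend on $y$ alone, which justifies the event weight in Section 3.4.

In the first case, the amplitude for a positive-helicity gluon is $\frac12F_t\,\kappa D(3^+)$. Its interference with $\kappa D(3^+)$ multiplies the quadratic term by $1+F_t$, which accounts for the contribution $1/3$ to $K_2$. The corresponding $gg$ cut involves a two-dipole bubble on an on-shell gluon and is power suppressed in $m_b$.

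## References

[1] U. Haisch and G. Koole, arXiv:2106.01289.

[2] R. Gauld, B. D. Pecjak and D. J. Scott, arXiv:1607.06354.

[3] J. M. Cullen, B. D. Pecjak and D. J. Scott, arXiv:1904.06358.

[4] L. Bellafronte, S. Dawson, C. Del Pio, M. Forslund and P. P. Giardino, arXiv:2601.09599.

[5] L. E. G. Maskos, B. D. Pecjak, S. U. Rahaman and M. Schönherr, arXiv:2609.11681.

[6] U. Haisch, D. J. Scott, M. Wiesemann, G. Zanderighi and S. Zanoli, arXiv:2204.00663.

[7] R. Gauld, U. Haisch and L. Schnell, arXiv:2311.06107.

[8] B. A. Kniehl, hep-ph/9410356; K. G. Chetyrkin and A. Kwiatkowski, hep-ph/9505358; S. A. Larin, T. van Ritbergen and J. A. M. Vermaseren, hep-ph/9506465.

[9] L. Chen, X. Chen, X. Guan and M. Niggetiedt, arXiv:2612.09776.

[10] L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974; see also C. Duhr, A. Vasquez, G. Ventura and E. Vryonidou, arXiv:2503.01954.

[11] C. Degrande, J.-M. Gérard, C. Grojean, F. Maltoni and G. Servant, arXiv:1205.1065; N. Deutschmann, C. Duhr, F. Maltoni and E. Vryonidou, arXiv:1708.00460.

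[12] K. G. Chetyrkin and S. Narison, hep-ph/0003151; H. Y. Jin and J. G. Körner, hep-ph/0003202.

[13] M. Beneke, hep-ph/9807443.

[14] A. Gehrmann-De Ridder, T. Gehrmann and G. Heinrich, hep-ph/0311276; C. Anastasiou, K. Melnikov and F. Petriello, hep-ph/0311311.

[15] S. Catani, M. H. Seymour and Z. Trócsányi, hep-ph/9610553.

[16] B. A. Kniehl and M. Spira, hep-ph/9505225.
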